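\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\uh}{\underline h_0}
\newcommand{\uT}{\underline T}
\newcommand{\uB}{\underline B}
\newcommand{\Ol}{\Omega_{\log}}
\newcommand{\Htr}{H^2_{\mathrm{tr}}}
\newcommand{\HI}{\mathrm{HI}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{eff}}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
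\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Zero cycles on open surfaces of arbitrary genus]
{$\A^1$-equivalence of zero cycles on surfaces of arbitrary geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yin and Zhu reduced the log Bloch conjecture for an open complex surface with $p_g=0$ to the Bloch conjecture for its compactification. We remove the hypothesis on $p_g$. Voisin's extension of the Bloch conjecture to arbitrary genus passes from a projective surface to all its open subsets, and so do the surjectivity, bijectivity and nilpotence forms of the Bloch conjecture for correspondences. We also compute the Albanese kernel of every open surface whose compactification has trivial Albanese kernel, and give a version in all dimensions.
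\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties are complex and quasiprojective. They are connected unless we say otherwise.

\subsection{Statement of the main theorem}
For a smooth variety $U$, write $h_0(U)$ for its zeroth Suslin homology, and $T(U)$ for the kernel of the Albanese map $h_0(U)^0\to\Alb(U)$ on classes of degree zero. Two general facts about this group are known.

\begin{thm}[Ro\u\i tman, Spie\ss--Szamuely \cite{SS}]\label{thm:tors}
The Albanese map is bijective on torsion subgroups.
\end{thm}

\begin{thm}[Mumford, Zhu \cite{Zhu}]
If $U$ is a smooth surface with $p_g(U)>0$, then $T(U)$ is infinite-dimensional.
\end{thm}

The log Bloch conjecture predicts that $T(U)=0$ when $p_g(U)=0$. Our starting point is its reduction to the projective case.

\begin{thm}[Yin--Zhu \cite{YZ}]\label{thm:YZ}
Let $U$ be a smooth surface with smooth compactification $X$, and assume $p_g(U)=0$. Then $T(U)=0$ if and only if $T(X)=0$.
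\end{thm}

Binda--Krishna \cite{BK} proved a version with modulus, under the analogous vanishing hypothesis. For projective $X$ with $p_g(X)=0$, the vanishing of $T(X)$ is due to Bloch--Kas--Lieberman \cite{BKL} when $\kappa(X)\le1$, and is the main result of the recent preprint \cite{OAI} in general. The theorems below do not depend on \cite{OAI}; we use it only in applications, where we say so.

The hypothesis $p_g(U)=0$ fails for every sufficiently small open subset of every surface. To go beyond it we need a form of the conjecture that makes sense in any genus. For $z_1,\dots,z_m\in T(U)$, put
$$z_1\wedge\dots\wedge z_m=\sum_{\sigma\in S_m}\sgn(\sigma)\,z_{\sigma(1)}\times\dots\times z_{\sigma(m)}\in h_0(U^m).$$
The \emph{exterior rank} $\nu(A)\in\{0,1,\dots,\infty\}$ of a subgroup $A\subset T(U)$ is the supremum of the $m$ for which some such product of elements of $A$ is nonzero. Thus $\nu(A)=0$ means $A=0$.

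\begin{conj}[Log Voisin conjecture]\label{conj}
Every smooth surface $U$ satisfies $\nu(T(U))=p_g(U)$.
\end{conj}

For projective surfaces this is Voisin's conjecture \cite{Voi}. For $p_g(U)=0$ it is the log Bloch conjecture.

\begin{thm}\label{thm:1}
Let $(X,D)$ be a log smooth projective surface pair with interior $U$. Put $g=p_g(U)-p_g(X)$.
\begin{enumerate}
\item The map $T(U)\to T(X)$ is surjective, and its kernel $B(U)$ has exterior rank exactly $g$. In particular, this map is an isomorphism if and only if $p_g(U)=p_g(X)$.
\item We have
$$\max\{p_g(U),\ \nu(T(X))\}\le\nu(T(U))\le\nu(T(X))+g.$$
Hence Conjecture \ref{conj} holds for $U$ whenever it holds for $X$.
\item If $g=0$, or if all components of $D$ are rational, then $\nu(T(U))=\nu(T(X))+g$. In these cases Conjecture \ref{conj} for $U$ is equivalent to Conjecture \ref{conj} for $X$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:YZ} is the case $p_g(U)=0$. The last assertion of (1) is a log analogue of the comparison of a normal surface with its resolution by Krishna--Srinivas \cite{KrS}.

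The other standard way to state the Bloch conjecture in arbitrary genus uses correspondences. Let $\Ol^2(U)$ be the space of log $2$-forms on $U$. Let $\Htr(U)$ be the smallest subspace of $H^2(U,\Q)$ whose complexification contains $\Ol^2(U)$.

\begin{thm}\label{thm:2}
Let $U$, $V$ be smooth surfaces with log smooth compactifications $X$, $Y$. Let $\Gamma$ be a finite correspondence from $U$ to $V$, with closure $\overline\Gamma$ in $X\times Y$. Consider $\Gamma_*:T(U)\to T(V)$ and $\overline\Gamma_*:T(X)\to T(Y)$.
\begin{enumerate}
\item $\Gamma_*$ maps $B(U)$ into $B(V)$. It kills $B(U)$ if and only if $\Gamma^*\omega$ is regular on $X$ for every $\omega\in\Ol^2(V)$.
\item $\Gamma_*$ is surjective if and only if $\overline\Gamma_*$ is surjective and $\Gamma^*$ is injective on $\Ol^2(V)$.
\item When $U=V$ and $X=Y$, the map $\Gamma_*$ is nilpotent if and only if $\overline\Gamma_*$ is nilpotent and $\Gamma^*$ is nilpotent on $\Ol^2(U)$.
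\item $\Gamma_*$ is bijective if and only if $\overline\Gamma_*$ and $\Gamma^*:\Htr(V)\to\Htr(U)$ are bijective.
\end{enumerate}
\end{thm}

Example 3 below shows that $\Htr$ cannot be replaced by $\Ol^2$ in (4). A version of Theorem \ref{thm:1} in any dimension is given in Theorem \ref{thm:3}. In \S\ref{ss:limits} we state what we do not prove.

\subsection{Applications of Theorems \ref{thm:1} and \ref{thm:2}}
To the pair $(X,D)$ we attach the semi-abelian variety
$$G=\coker(\Pic^0_X\to\Pic^0_D).$$
The line bundles on $X$ of degree zero on each component of $D$ span a finite-dimensional subspace $L\subset G(\C)\otimes\Q$.

\begin{cor}\label{cor}
Assume $T(X)=0$. Then, whatever the value of $p_g(U)$:
\begin{enumerate}
\item Conjecture \ref{conj} holds for $U$;
\item a finite correspondence from $U$ to a smooth surface $V$ kills $T(U)$ if and only if it kills $\Ol^2(V)$;
\item there is an isomorphism
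$$T(U)\simeq \big(K(\C;G,\Gm)\otimes\Q\big)\big/\{L,\C^*\},$$
where $K(\C;G,\Gm)$ is Somekawa's $K$-group and $\{L,\C^*\}$ is the span of the symbols $\{l,t\}$ with $l\in L$ and $t\in\C^*$.
\end{enumerate}
\end{cor}

The corollary applies to all open rational surfaces and, by \cite{OAI}, to all $U$ with $p_g(X)=0$.

\medskip
\noindent\textbf{Example 1} ($p_g(X)=0$)\textbf{: log Calabi--Yau surfaces and plane curves}

\smallskip
Let $X$ be rational and $D$ anticanonical, so that $\Ol^2(U)=\C\omega$. Then $z\times z'=z'\times z$ in $h_0(U^2)$ for all $z,z'\in T(U)$. Moreover, every endomorphism $f$ of $U$ with $f^*\omega=\omega$ is the identity on $T(U)$: apply Corollary \ref{cor}(2) to $f-\mathrm{id}$. At the other end of the classification, the complement $U$ of a smooth plane curve of degree $d$ has $\nu(T(U))=\binom{d-1}{2}$.

\medskip
\noindent\textbf{Example 2} ($p_g(X)>0$)\textbf{: open K3 surfaces}

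\smallskip
Voisin \cite{Voi} proved her conjecture for Kummer surfaces and for a $10$-dimensional family of K3 surfaces. By Theorem \ref{thm:1}, Conjecture \ref{conj} holds for every smooth surface birational to one of these.

\medskip
\noindent\textbf{Example 3: log forms do not detect bijectivity}

\smallskip
Let $a\in\C^*$ have infinite order, and consider
$$V=\{xy=(z-1)(z-a),\ z\neq0\}\subset\A^3,\qquad U=V\cap\{x\ne0\}\simeq\Gm^2.$$
The surface $V$ is obtained from $\PP^1\times\PP^1$ by blowing up $(x,z)=(0,1)$ and $(0,a)$, and removing the strict transform of the toric boundary. Both $U$ and $V$ have $p_g=1$ and $G=\Gm$. For $U$ we have $L=0$. For $V$, the classes orthogonal to the boundary components are the multiples of the difference of the two exceptional curves, so $L$ is spanned by $a$. Hence the open immersion $U\subset V$ induces
$$T(U)=K_2(\C)\longrightarrow K_2(\C)/\{a,\C^*\}=T(V).$$
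By Lemma \ref{lem:periods} we have $\dim\Htr(U)=1$ and $\dim\Htr(V)=2$. So this map is not injective by Theorem \ref{thm:2}(4), although $\Ol^2(V)=\Ol^2(U)$.

\subsection{Ideas from mixed motives}
The proof in \cite{YZ} applies conservativity to a motive with zero realization. This tool is not available for general $X$. Instead we regard $T(U)$ as a sheaf with transfers and use Voevodsky's contraction functor. It is exact and kills $T(X)$, so it isolates the effect of the boundary with no knowledge of $X$. The contraction of $T(U)$ turns out to be $G/L$, and $B(U)$ is a quotient of $G\otimes\Gm$. Exterior powers of $G\otimes\Gm$ are twisted symmetric powers of $G$, which vanish above $\dim G$ by Bloch's theorem on Pontryagin products \cite{Blo}; see \cite{Sug} for semi-abelian varieties.

The description of $\CH_0(X)$ as the largest birational quotient of $h_0(U)$ is due to Kahn--Sujatha \cite{KaS}. Gazaki--Rathore \cite{GR} compared $T(U)$ with $T(X)$ through $SK_1(D)$, in order to study divisibility over $p$-adic fields. Proposition \ref{prop:boundary} is a sheaf-theoretic counterpart of their analysis. The cokernels used in \S\ref{ss:higher} are instances of the Chow-weight homology of Bondarko--Sosnilo \cite{BS}.

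\subsection{Notation}
A \emph{log smooth projective pair} $(X,D)$ is a smooth projective variety with a simple normal crossing divisor. Its interior is $U=X\setminus D$. We put
$$\Ol^p(U)=H^0(X,\Omega^p_X(\log D)),\qquad R^p(U)=\Ol^p(U)/H^0(X,\Omega_X^p),$$
and $B(U)=\ker(T(U)\to T(X))$. For a surface, $p_g(U)=\dim\Ol^2(U)$. The kernel of $\Alb(U)\to\Alb(X)$ is a torus $S$. Its dimension is $\dim R^1(U)$, the number of independent relations in $\NS(X)\otimes\Q$ among the components of $D$.

\section{Preliminaries}

\noindent The group $h_0(U)^0$ is divisible, being generated by images of generalized Jacobians. So $T(U)$ is a $\Q$-vector space by Theorem \ref{thm:tors}. Products of elements of $T(U)$ lie in $T(U^m)$. We therefore lose nothing by tensoring all cycle groups, sheaves and motives with $\Q$, and we do so from here on.

\subsection{Sheaves with transfers and contraction}
Let $\DM$ be Voevodsky's category of effective motivic complexes \cite{VSF,MVW}. The heart $\HI$ of its homotopy $t$-structure consists of the homotopy invariant Nisnevich sheaves with transfers. We write $\HH_i$ for homology sheaves and $\uh(W)=\HH_0(M(W))$ for smooth $W$. A \emph{geometric field} is an algebraic closure $K$ of a finitely generated extension of $\C$, and $\F(K)$ is the stalk of $\F$ at $K$. We use the following standard facts.

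\begin{itemize}
\item[(S1)] $M(W)$ has no homology in negative degrees, and for $\F\in\HI$ we have $\Hom(M(W),\F[i])=H^i_{\mathrm{Nis}}(W,\F)=H^i_{\mathrm{Zar}}(W,\F)$. In particular $\Hom(\uh(W),\F)=\F(W)$. Also $\uh(W)(K)=h_0(W_K)$. The category $\HI$ has a right exact tensor product, with $\uh(W)\otimes\uh(W')=\uh(W\times W')$ \cite[Lect.~13, 14]{MVW}.
\item[(S2)] The functors $\F\mapsto\F(K)$ are exact, and $\F(W)$ injects into $\F(\overline{\C(W)})$. This follows from \cite[Lect.~11]{MVW} and a transfer argument.
\item[(S3)] Semi-abelian varieties define objects of $\HI$ \cite{SS}. We have $\Gm=\Q(1)[1]$, and the transposition of $\Gm\otimes\Gm$ is $-1$. Both $\Gm$ and abelian varieties are direct summands of motives of smooth curves.
\item[(S4)] The functor $-\otimes\Gm$ has an exact right adjoint $\F\mapsto\F_{-1}$, the \emph{contraction}. The unit $\F\to(\F\otimes\Gm)_{-1}$ is an isomorphism. The $k$-fold contraction $\HH_i(M)_{-k}$ is the sheaf associated with $W\mapsto\Hom(M(W)(k)[k+i],M)$ \cite{Deg,KaS}.
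\item[(S5)] Call $\F$ \emph{birational} if $\F_{-1}=0$. By the Gersten resolution \cite[Lect.~24]{MVW}, such an $\F$ is a constant Zariski sheaf on each smooth $W$. So $H^i(W,\F)=0$ for $i>0$.
\end{itemize}

We denote the counit by $\epsilon_\F:\F_{-1}\otimes\Gm\to\F$. It is surjective when $\F$ is a quotient of some $\F'\otimes\Gm$. Any map from $\F$ to a birational sheaf kills $\im\epsilon_\F$. The contraction of a semi-abelian variety is the constant sheaf of its cocharacters, and its counit is the inclusion of the maximal torus.

Define $\uT(U)=\ker(\uh(U)^0\to\Alb(U))$ and $\uB(U)=\ker(\uT(U)\to\uT(X))$. Their stalks are $T(U_K)$ and $B(U_K)$. By the universal property of $\Alb(U)$, the sheaf $\uT(U)$ is functorial for finite correspondences. For projective $X$ it is a direct summand of $\uh(X)$: choose a curve $C\subset X$ whose Jacobian surjects onto $\Alb(X)$, and split this surjection up to isogeny.

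Any finite set of varieties and correspondences is defined over a countable algebraically closed field $k_0$, and every geometric field is $k_0$-isomorphic to $\C$. So each property of $T$ and $B$ considered in the introduction (vanishing of products; vanishing, injectivity or surjectivity of $\Gamma_*$) holds over $\C$ if and only if it holds over any given geometric field. Together with (S2), this lets us pass freely between groups and sheaves.

\begin{lem}[cf.\ \cite{KaS}]\label{lem:counit}
Let $(X,D)$ be a log smooth projective pair of any dimension $n$. Then $\uh(X)$ is birational, and the sequences
$$\uh(U)_{-1}\otimes\Gm\xrightarrow{\epsilon}\uh(U)\to\uh(X)\to0,$$
$$\uT(U)_{-1}\otimes\Gm\xrightarrow{\epsilon}\uT(U)\to\uT(X)\to0$$
are exact. The kernel of $\uh(U)\to\uh(X)$ is an extension of $S$ by $\uB(U)$.
\end{lem}

\begin{proof}
By (S4) and duality, $\uh(X)_{-1}$ is the sheaf associated with $W\mapsto H^{2n-1}(W\times X,\Q(n-1))=0$. The cokernel $\mathcal C$ of $\epsilon_{\uh(U)}$ is also birational, since contraction is exact and turns $\epsilon$ into an isomorphism. For every birational $\N$, (S5) gives
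$$\Hom(\mathcal C,\N)=\N(U)=\N(X)=\Hom(\uh(X),\N).$$
Hence $\mathcal C=\uh(X)$. Now apply $\epsilon$ to $0\to\uT(U)\to\uh(U)^0\to\Alb(U)\to0$. The counit of $\Alb(U)$ is injective with cokernel $\Alb(X)$, so the snake lemma gives the second sequence. The last assertion follows from the surjectivity of $\uT(U)\to\uT(X)$.
\end{proof}

\begin{lem}\label{lem:split}
Let $V$ be smooth, and let $f:\F\to\uT(V)$ be a surjection in $\HI$ such that $f_{-1}$ is an isomorphism. Then $\ker f\cap\im\epsilon_\F=0$.
\end{lem}

\begin{proof}
The sheaf $\N=\ker f$ is birational. By (S1) and (S5), the group $\Hom(\uh(V),\N[1])$ injects into $H^1(V,\N)=0$. The same vanishing holds for the summand $\uh(V)^0$. By (S3) and (S5), $\Hom(\Alb(V),\N[2])=0$. The triangle defining $\uT(V)$ now gives $\Hom(\uT(V),\N[1])=0$. So there is a retraction $\F\to\N$, and it kills $\im\epsilon_\F$.
\end{proof}

\subsection{Tensor powers}
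Let $E$ be a finite-dimensional super vector space. The group $S_m$ acts on $E^{\otimes m}$ with the Koszul sign rule. For $\F\in\HI$ we write $\F\preceq E$ if, for all $m\ge1$, every element of $\Q[S_m]$ that kills $E^{\otimes m}$ kills $\F^{\otimes m}$. As $\Q[S_m]$ is semisimple, this says that each irreducible representation with nonzero isotypic part in $\F^{\otimes m}$ occurs in $E^{\otimes m}$.

If $E$ is even of dimension $a$, then by Schur--Weyl duality the annihilator of $E^{\otimes m}$ is zero for $m\le a$, and is otherwise generated by the antisymmetrizer on $a+1$ letters. So $\F\preceq E$ means $\bigwedge^{a+1}\F=0$. Likewise, for $E$ odd it means $\Sym^{a+1}\F=0$. The relation $\preceq$ passes to quotients of $\F$. By (S3), it is preserved if we tensor $\F$ with $\Gm$ and reverse the parity of $E$.

\begin{lem}\label{lem:ext}
Let $\F'\to\F\to\F''\to0$ be exact. If $\F'\preceq E'$ and $\F''\preceq E''$, then $\F\preceq E'\oplus E''$.
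\end{lem}

\begin{proof}
Filter $\F^{\otimes m}$ by the sums of the images of the products with $i$ factors $\F'$ and $m-i$ factors $\F$. By right exactness, the $i$-th graded piece is an equivariant quotient of
$$\mathrm{Ind}_{S_i\times S_{m-i}}^{S_m}\big(\F'^{\otimes i}\otimes\F''^{\otimes(m-i)}\big).$$
Suppose an irreducible representation $\lambda$ occurs in it. Then the restriction of $\lambda$ contains some $\lambda'\boxtimes\lambda''$, with $\lambda'$ occurring in $\F'^{\otimes i}$ and $\lambda''$ in $\F''^{\otimes(m-i)}$. So $\lambda$ occurs in $\mathrm{Ind}(E'^{\otimes i}\otimes E''^{\otimes(m-i)})$, a summand of $(E'\oplus E'')^{\otimes m}$.
\end{proof}

\begin{lem}[cf.\ \cite{Blo,Sug}]\label{lem:semiab}
If $A$ is a semi-abelian variety, then $A\preceq E$ with $E$ odd of dimension $\dim A$.
\end{lem}

\begin{proof}
For $\Gm$ this is (S3). By Lemma \ref{lem:ext} we may thus assume $A$ abelian. There is a functorial decomposition $M(A)=\bigoplus_j\Sym^jA$ in $\DM$ \cite{AEH}. It gives $\uh(A)=\bigoplus_j\Sym^jA$ in $\HI$, where multiplication by $2$ on $A$ acts on the $j$-th summand by $2^j$. By \cite{Bea}, the eigenvalues of $[2]_*$ on $\CH_0(A_K)$ are among the $2^j$ with $0\le j\le\dim A$. So $\Sym^{\dim A+1}A=0$ in $\HI$.
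\end{proof}

\subsection{Log forms}
The presheaf $W\mapsto\Ol^p(W)=F^pH^p(W,\C)$ is a subpresheaf of $\Omega^p$ \cite{Del}. It is homotopy invariant, and it has $\C$-linear transfers through the Hodge realization \cite{Hub}. Its sheafification $\LL^p$ is therefore a subsheaf of $\Omega^p$ that lies in $\HI$ \cite[Lect.~13]{MVW}. So each $\omega\in\Ol^p(U)$ defines a morphism $\uh(U)\to\LL^p$. On stalks we obtain Mumford's pairing
$$\langle\omega,z\rangle\in\Omega^p_{K/\C},\qquad z\in h_0(U_K),$$
which sends a point $x$ to $x^*\omega$. It takes external products to wedge products, and $\langle\omega,\Gamma_*z\rangle=\langle\Gamma^*\omega,z\rangle$.

\begin{lem}\label{lem:generic}
For each $x\in U(K)$ there is $z\in T(U_K)$ with $\langle\omega,z\rangle=x^*\omega$ for all $\omega\in\Ol^2(U)$. In particular, no nonzero log $2$-form kills $\uT(U)$.
\end{lem}

\begin{proof}
By the Lefschetz theorem there is a smooth curve $C\subset U$ such that $\Alb(C)\to\Alb(U)$ is surjective. Choose a zero cycle $c$ on $C_K$ with the same degree and Albanese image as $x$. Then $z=x-c$ works, because $\omega|_C=0$. For the last claim, take $x$ generic.
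\end{proof}

\section{Proof of the main theorem}

\noindent Until \S\ref{ss:higher}, the pair $(X,D)$ has dimension two.

\subsection{The boundary part}

\begin{prop}\label{prop:boundary}
We have $\dim G=g$ and $\uT(U)_{-1}=G/L$. Hence there is an exact sequence
\begin{equation}\label{eq:main}
(G/L)\otimes\Gm\xrightarrow{\epsilon}\uT(U)\to\uT(X)\to0.
\end{equation}
\end{prop}

\begin{proof}
The Lie algebra of $G$ is the cokernel of $H^1(\CO_X)\to H^1(\CO_D)$. So we have an exact sequence
\begin{equation}\label{eq:lie}
0\to\Lie G\to H^2(\CO_X(-D))\to H^2(\CO_X)\to0,
\end{equation}
and Serre duality gives $\dim G=g$.

By \cite[Ch.~5, \S4]{VSF}, there is a triangle $M(D)\to M(X)\to M^c(U)$, and $M(U)=M^c(U)^\vee(2)[4]$. For smooth $W$ we have $H^3(W\times X,\Q(1))=0$, so these give an exact sequence
$$H^2(W\times X,\Q(1))\to H^2(W\times D,\Q(1))\to\Hom(M(W)(1)[1],M(U))\to0.$$
The first group is $\Pic(W\times X)$. The second is $\Pic(W\times D)$, as one sees by comparing the Mayer--Vietoris sequences of the two theories for the normalization of $D$. Sheafifying and using (S4), we get
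$$\uh(U)_{-1}=\coker(\Pic_X\to\Pic_D).$$
This respects transfers, as does any morphism of sheaves between objects of $\HI$. Indeed, by (S2) this can be checked over geometric fields, where a finite correspondence from a point is a sum of points.

Let $I$ be the set of components of $D$, and let $N$ be the cokernel of the multidegree map $\NS(X)\to\Q^I$. The snake lemma gives
\begin{equation}\label{eq:P}
0\to G/L\to\uh(U)_{-1}\to N\to0.
\end{equation}
The intersection form is nondegenerate, so $\dim N=\dim S$. On the other hand, contraction is exact, so $\uT(U)_{-1}$ is the kernel of a surjection $\uh(U)_{-1}\to\Alb(U)_{-1}$. The target is a constant sheaf of dimension $\dim S$. Since $G$ is connected, the surjection factors through $N$, and it is bijective on $N$ by dimension. Thus $\uT(U)_{-1}=G/L$, and Lemma \ref{lem:counit} gives \eqref{eq:main}.
\end{proof}

For sections $e$ of $G$ and $t$ of $\Gm$, write $\{e,t\}=\epsilon(e\otimes t)$.

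\begin{lem}\label{lem:res}
There is an isomorphism $\rho$ from $R^2(U)$ to the space of invariant $1$-forms on $G$ such that
$$\langle\omega,\{e,t\}\rangle=e^*\rho(\omega)\wedge dt/t.$$
\end{lem}

\begin{proof}
Evaluate $\omega\in\Ol^2(U)$ on the universal symbol. This gives a regular $2$-form $\theta$ on the variety $G\times\Gm$, additive in each variable. Write $\theta=\sum_jt^j(\alpha_j+\beta_j\wedge dt/t)$, a finite sum with $\alpha_j,\beta_j$ forms on $G$. The substitution $t\mapsto t^2$ doubles $\theta$, which forces $\theta=\beta_0\wedge dt/t$. Additivity in the first variable makes $\beta_0$ invariant. Put $\rho(\omega)=\beta_0$.

If $\omega$ is regular on $X$, it factors through $\uh(X)$, so $\rho(\omega)=0$. Conversely, let $\rho(\omega)=0$. By \eqref{eq:P}, the composite
$$\uh(U)_{-1}\otimes\Gm\to\uh(U)\xrightarrow{\omega}\LL^2$$
factors through $N\otimes\Gm$. It is zero, because the curve $\Gm$ has no $2$-forms. By Lemma \ref{lem:counit}, $\omega$ extends to a section of $\LL^2\subset\Omega^2$ over $X$. So $\rho$ is injective on $R^2(U)$, and both spaces have dimension $g$.
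\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(1) and (2)}
By \eqref{eq:main}, the map $T(U)\to T(X)$ is surjective and $\uB(U)$ is a quotient of $G\otimes\Gm$. By Lemma \ref{lem:semiab}, $\uB(U)\preceq E$ with $E$ even of dimension $g$. Hence $\nu(B(U))\le g$.

Suppose $a=\nu(T(X))$ is finite. The sheaf $\uT(X)^{\otimes m}$ is a direct summand of $\uh(X^m)$, and its stalks are spanned by products of elements of $T(X_K)$. So $\bigwedge^{a+1}\uT(X)=0$. Lemma \ref{lem:ext} gives $\bigwedge^{a+g+1}\uT(U)=0$, whence $\nu(T(U))\le a+g$.

We turn to the lower bounds. Pushing forward to $X^m$ gives $\nu(T(U))\ge\nu(T(X))$. For the other two, let $\theta_1,\dots,\theta_m$ be linearly independent $2$-forms on a smooth variety $W$. Let $K$ be the algebraic closure of $\C(W^m)$, with tautological points $w_1,\dots,w_m\in W(K)$. Suppose that $\omega_j\in\Ol^2(U)$ and $z_i\in T(U_K)$ satisfy $\langle\omega_j,z_i\rangle=w_i^*\theta_j$. Since $2$-forms commute,
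$$\langle\omega_1\boxtimes\dots\boxtimes\omega_m,\ z_1\wedge\dots\wedge z_m\rangle
=\sum_\sigma\sgn(\sigma)\,\theta_{\sigma(1)}\boxtimes\dots\boxtimes\theta_{\sigma(m)}\neq0.$$
Take $W=U$, let $\theta_j=\omega_j$ be a basis of $\Ol^2(U)$, and choose $z_i$ by Lemma \ref{lem:generic}. This gives $\nu(T(U))\ge p_g(U)$. Next take $W=G\times\Gm$, let the $\omega_j$ lift a basis of $R^2(U)$, and let $z_i$ be the symbol of $w_i$. By Lemma \ref{lem:res} this gives $\nu(B(U))\ge g$. \qed

\subsection{Proof of Theorem \ref{thm:1}(3)}
By (2) we may assume that $g>0$ and that $a=\nu(T(X))$ is finite. The components of $D$ are rational, so $\Pic^0_D$ is a torus and equals $G$. Thus the dual graph of $D$ has first Betti number $g$. If it has $c$ connected components, Mayer--Vietoris gives $M(D)=\Q^c\oplus\Q^g[1]\oplus\Q^I(1)[2]$. By duality we get a triangle $P\to M(U)\to M(X)$ with
$$P=M(D)^\vee(2)[3]=\Q^c(2)[3]\oplus\Q^g(2)[2]\oplus\Q^I(1)[1].$$
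The middle summand gives $u_1,\dots,u_g:\Q(2)[2]\to M(U)$, hence maps $\Gm^{\otimes2}\to\uh(U)$. These land in $\uB(U)$, since they vanish in $\uh(X)$ and $\Hom(\Gm^{\otimes2},S)=0$.

Choose $z_1,\dots,z_a\in T(U)$ whose images in $T(X)$ have nonzero exterior product $\bar z\in\CH_0(X^a)$. (If $a=0$, put $\bar z=1$.) For $s_j\in\Gm^{\otimes2}(K)$, consider
\begin{equation}\label{eq:wedge}
z_1\wedge\dots\wedge z_a\wedge u_1(s_1)\wedge\dots\wedge u_g(s_g).
\end{equation}
Push it forward to $X^a\times U^g$. All terms with some $u_j(s_j)$ in one of the first $a$ places die. Moreover $S_g$ acts trivially on $(\Gm^{\otimes2})^{\otimes g}$ by (S3). So the result is the image of $s_1\otimes\dots\otimes s_g$ under
$$\phi=\bar z\otimes\sum_\sigma\sgn(\sigma)\,u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(g)}:\ \Q(2g)[2g]\to M(X^a)\otimes M(U)^{\otimes g}.$$
By (S4), $\Hom(\Q(2g)[2g],M)=\Hom(\Gm^{\otimes2g},\HH_0(M))$ for any $M$. So if $\phi\ne0$, then \eqref{eq:wedge} is nonzero for some $K$ and some $s_j$, and we are done.

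The morphism $\phi$ comes from a morphism to $M(X^a)\otimes P^{\otimes g}$. The latter is nonzero, because one of its components is $\bar z(2g)[2g]$. The cone of
$$M(X^a)\otimes P^{\otimes g}\to M(X^a)\otimes M(U)^{\otimes g}$$
is an iterated extension of objects $M(X^{a+j})\otimes P^{\otimes(g-j)}$ with $j\ge1$. These are sums of motives $M(X^{a+j})(s)[r]$ with $r\ge s$ and $k:=2g-s\ge2$. For each of them,
$$\Hom\big(\Q(2g)[2g+1],M(X^{a+j})(s)[r]\big)=\Hom\big(\Q(k)[2k],M(X^{a+j})[i]\big),$$
where $i=k+r-s-1>0$. There are no nonzero morphisms of positive degree between Chow motives \cite[Ch.~5, Cor.~4.2.6]{VSF}, so this group is zero. Hence $\phi\neq0$. \qed

\subsection{Correspondences}
We first express $\Htr$ through $G$ and $L$.

\begin{lem}\label{lem:periods}
We have $\dim\Htr(U)=\dim\Htr(X)+b_1(G)+\dim L$.
\end{lem}

\begin{proof}
By Poincar\'e and Serre duality, $\dim\Htr(U)$ is the $\Q$-rank of the natural map $H^2_c(U,\Q)\to H^2(\CO_X(-D))$. This is the middle arrow of a morphism from the exact sequence
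$$0\to\coker\big(H^1(X,\Q)\to H^1(D,\Q)\big)\to H^2_c(U,\Q)\to D^\perp\to0$$
to \eqref{eq:lie}, where $D^\perp=\ker(H^2(X,\Q)\to H^2(D,\Q))$. Use the exponential sequences of $X$ and $D$. They identify the left arrow with the injection $H_1(G,\Q)\to\Lie G$, whose cokernel is $G(\C)\otimes\Q$. They show that the right arrow has kernel $D^\perp\cap\NS(X)$, and that the connecting map sends the class of a line bundle to its restriction to $D$, up to sign. So the connecting map has image $L$. Finally $D^\perp=\Htr(X)\oplus(D^\perp\cap\NS(X))$, and the snake lemma gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By naturality of $\epsilon$, the map $\Gamma_*$ sends $\uB(U)$ into $\uB(V)$. The induced map $\uh(X)\to\uh(Y)$ is $\overline\Gamma_*$, as the two agree on points of $U$.

Let $\gamma:G_U/L_U\to G_V/L_V$ be the contraction of $\Gamma_*$. It defines a section of $G_V/L_V$ over the variety $G_U$. This section lifts to $G_V$, because $H^1(G_U,L_V)=0$ by (S5). A morphism of varieties between semi-abelian varieties is a homomorphism followed by a translation, and here the translation lies in $L_V$. So $\gamma$ lifts uniquely to $\tilde\gamma\in\Hom(G_U,G_V)\otimes\Q$. In particular, $\gamma$ is an isomorphism if and only if $\tilde\gamma$ is an isogeny and $\dim L_U=\dim L_V$. We have $\Gamma_*\{e,t\}=\{\tilde\gamma e,t\}$, so Lemma \ref{lem:res} gives
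\begin{equation}\label{eq:rho}
\rho(\Gamma^*\omega)=\tilde\gamma^*\rho(\omega).
\end{equation}

We also need a remark from Hodge theory. The exact sequence
$$0\to H^0(X,\Omega^2_X)\to\Ol^2(U)\to R^2(U)\to0$$
is obtained by applying $F^2$ to $0\to W_2H\to H\to H/W_2H\to0$ for $H=H^2(U)$. Each of its three terms is an exact functor of the mixed Hodge structure $H$ \cite{Del}. Apply this to the kernel and cokernel of $\Gamma^*$. We find that if $\Gamma^*$ is injective (resp.\ bijective) on log $2$-forms, then it is so on regular $2$-forms and on $R^2$.

(1) If $\Gamma_*$ kills $\uB(U)$, then $\rho(\Gamma^*\omega)=0$ for all $\omega$, so each $\Gamma^*\omega$ is regular. Conversely, if they are all regular, then $\tilde\gamma=0$ by \eqref{eq:rho}. So $\Gamma_*$ kills $\uB(U)=\im\epsilon$.

(2) If $\Gamma_*$ is surjective, then so is $\overline\Gamma_*$, and $\Gamma^*$ is injective by Lemma \ref{lem:generic}. Conversely, the injectivity of $\Gamma^*$ on $R^2(V)$ makes $\tilde\gamma$ surjective by \eqref{eq:rho}. So $\Gamma_*B(U)=B(V)$, and the surjectivity of $\overline\Gamma_*$ finishes the proof.

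(3) Necessity again follows from Lemma \ref{lem:generic}. Conversely, some power of $\Gamma_*$ maps $T(U)$ into $B(U)$, and some power kills $B(U)$ by (1).

(4) We first show that both sides of the equivalence imply:
\begin{itemize}
\item[$(*)$] $\overline\Gamma_*$ is bijective, and $\Gamma^*$ is bijective on log $2$-forms.
\end{itemize}
For the right-hand side this follows from strictness for the Hodge filtration. Suppose $\Gamma_*$ is bijective. Then $\gamma$ is an isomorphism, so $\dim G_U=\dim G_V$, and $\overline\Gamma_*$ is bijective by \eqref{eq:main}. The inverse of $\overline\Gamma_*$ yields a morphism $\uh(Y)\to\uh(X)$ with image $\uT(X)$. By Lemma \ref{lem:generic}, composition with it embeds $\LL^2(X)=H^0(X,\Omega^2_X)$ into $\LL^2(Y)=H^0(Y,\Omega_Y^2)$. Hence $p_g(X)\le p_g(Y)$, and so $p_g(U)\le p_g(V)$. As $\Gamma^*$ is injective on $\Ol^2(V)$ by (2), we get $(*)$.

Now assume $(*)$. We show that each side of the equivalence holds if and only if $\gamma$ is an isomorphism. If $\Gamma_*$ is bijective, so is $\gamma$. If $\gamma$ is an isomorphism, then $\Gamma_*$ is surjective by (2), and its kernel lies in $\uB(U)=\im\epsilon$ since $\overline\Gamma_*$ is injective. The kernel is zero by Lemma \ref{lem:split}.

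For the other side, note that $\tilde\gamma$ is an isogeny by \eqref{eq:rho}. Regard $\Htr(X)$ and $\Htr(Y)$ as subspaces of $W_2H^2(U)$ and $W_2H^2(V)$. Since $\Gamma^*$ is bijective on log and on regular $2$-forms, the minimality in the definition of $\Htr$ shows that
$$\Gamma^*\Htr(V)=\Htr(U),\qquad \Gamma^*\Htr(Y)=\Htr(X).$$
The kernel of $\Gamma^*$ on $\Htr(Y)$ is a Hodge substructure of type $(1,1)$, hence zero. Lemma \ref{lem:periods} now gives
$$\dim\Htr(V)-\dim\Htr(U)=\dim L_V-\dim L_U.$$
So $\Gamma^*$ is bijective on $\Htr$ if and only if $\gamma$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $p_g(X)=0$ by Mumford's theorem. So (1) and (2) follow from Theorems \ref{thm:1}(2) and \ref{thm:2}(1). For (3), put $\F=(G/L)\otimes\Gm$. The map $\F\to\uT(U)$ in \eqref{eq:main} is surjective, and its contraction is an isomorphism by (S4). As $\epsilon_\F$ is surjective, Lemma \ref{lem:split} gives $\F\simeq\uT(U)$. Finally, $(G\otimes\Gm)(\C)=K(\C;G,\Gm)\otimes\Q$ by the main theorem of \cite{KY}, and the tensor product is right exact.
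\end{proof}

\subsection{Higher dimensions}\label{ss:higher}
Let $(X,D)$ have any dimension. Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections of components of $D$, with $D^{(0)}=X$. We regard
$$\Omega(U)=\bigoplus_{p\ge2}\Ol^p(U),\qquad R(U)=\bigoplus_{p\ge2}R^p(U)$$
as super vector spaces, graded by the parity of $p$. Say that $U$ has \emph{Voisin's property} if, for all $m$, every element of $\Q[S_m]$ that kills $\Omega(U)^{\otimes m}$ kills all products $z_1\times\dots\times z_m$ with $z_i\in T(U)$. For surfaces this is Conjecture \ref{conj}. When $\Omega(U)=0$, it says that $T(U)=0$.

\begin{thm}\label{thm:3}
If $T(U)\to T(X)$ is an isomorphism, then $R(U)=0$. Assume now that every component of every $D^{(k)}$, $k\ge1$, has trivial Albanese kernel. Then $\uB(U)\preceq R(U)$. Consequently:
\begin{enumerate}
\item $T(U)\to T(X)$ is an isomorphism if and only if $R(U)=0$;
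\item if $X$ has Voisin's property, then so does $U$.
\end{enumerate}
\end{thm}

The assumption is empty for surfaces. For threefolds, by \cite{OAI}, it says that the components $D_i$ of $D$ have $p_g=0$. It follows that (1) holds for \emph{every} $D$ on a threefold with $H^2(\CO_X)=0$, such as a complete intersection. Indeed, if $R^3(U)=0$, then $H^0(\omega_{D_i})\subset H^0(\omega_D)$ injects into $H^1(\omega_X)=0$.

\begin{proof}
If $B(U)=0$, the kernel of $\uh(U)\to\uh(X)$ is $S$ by Lemma \ref{lem:counit}. For $p\geq2$ we have $\Hom(\Gm,\LL^p)=0$. So every log $p$-form factors through $\uh(X)$ and is regular.

Now make the assumption on the strata. Dualizing the Mayer--Vietoris resolution of $M^c(U)$ gives a finite tower $\dots\to M_1\to M_0=M(U)$ whose $k$-th cone is $C_k=M(D^{(k)})(k)[k]$. The connecting map $C_{k-1}\to C_k[1]$ is a twist of the alternating sum of Gysin maps
$$\delta:M(D^{(k-1)})\to M(D^{(k)})(1)[2].$$
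Let $\E^k$ be the image of $\HH_0(M_k)$ in $\uh(U)$. Then $\E^1=\ker(\uh(U)\to\uh(X))$. For $k\ge1$, the sheaf $\E^k/\E^{k+1}$ is a quotient of
$$\coker\big(\HH_1(C_{k-1})\to\uh(D^{(k)})\otimes\Gm^{\otimes k}\big).$$
This cokernel is a quotient of $Q_k\otimes\Gm^{\otimes k}$, where $Q_k$ is its $k$-fold contraction. By (S4),
$$Q_k(K)=\coker\big(\delta:\CH_1(D^{(k-1)}_K)\to\CH_0(D^{(k)}_K)\big).$$

Fix $k$, and write $Y=D^{(k-1)}$, $Z=D^{(k)}$ and $d=\dim Z$. We claim that there is an exact sequence
\begin{equation}\label{eq:Q}
A_k\to Q_k\to N_k\to0,
\end{equation}
where $N_k=\coker(\delta:H_2(Y,\Q)\to H_0(Z,\Q))$, and $A_k$ is an abelian variety with $H_1(A_k,\Q)=\coker(\delta:H_3(Y,\Q)\to H_1(Z,\Q))$.

By assumption, $\uh(Z)$ is an extension of $H_0(Z,\Q)$ by $\Alb(Z)$. Polarized Hodge structures are semisimple and Hodge classes in $H_2(Y,\Q)$ are algebraic. So $\CH_1(Y)$ and $H_2(Y,\Q)$ have the same image in $H_0(Z,\Q)$. This gives \eqref{eq:Q} with $\Alb(Z)$ in place of $A_k$. It remains to find an abelian variety $J$ parametrizing homologically trivial $1$-cycles on $Y$, such that the image $\Lambda\subset H_3(Y,\Q)$ of $H_1(J,\Q)$ satisfies $\delta\Lambda=\delta H_3(Y,\Q)$. We can then take $A_k=\coker(J\to\Alb(Z))$.

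If $d=0$ take $J=0$, and if $d=1$ take $J=\Pic^0_Y$. Let $d\ge2$, let $\eta$ be an ample class on $Y$, and let $\delta^t:H^1(Z)\to H^3(Y)$ be the transpose of $\delta$. Take $J=\Pic^0_Z\times\Pic^0_Y$, with the cycles $\eta^{d-2}(\delta^t\alpha+\eta\beta)$. Then $\Lambda=\eta^{d-2}H$, where
$$H=\delta^tH^1(Z,\Q)+\eta H^1(Y,\Q)\subset H^3(Y,\Q).$$
The space $H$ is the direct sum of $\eta H^1(Y,\Q)$ and a primitive Hodge substructure. By the Hodge--Riemann relations, the form $\int\eta^{d-2}uv$ is nondegenerate on $H$. If $\alpha\in H^1(Z,\Q)$ annihilates $\delta\Lambda$, then $\delta^t\alpha\in H$ is orthogonal to $H$, hence zero. So $\alpha$ annihilates $\delta H_3(Y,\Q)$, which proves the claim.

By Deligne's description of the weight filtration \cite{Del}, the Hodge structures $\mathrm{Gr}^W_{2k}H^k(U)$ and $\mathrm{Gr}^W_{2k+1}H^{k+1}(U)$ are the duals of $N_k$ and $H_1(A_k)$, twisted by $\Q(-k)$. Hence $\dim N_1=\dim S$, and
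\begin{equation}\label{eq:count}
\dim N_p+\dim A_{p-1}\le\dim R^p(U)\qquad(p\ge2).
\end{equation}

By \eqref{eq:Q}, the sheaf $\E^1$ is an iterated extension of quotients of $A_k\otimes\Gm^{\otimes k}$ and $N_k\otimes\Gm^{\otimes k}$, for $k\ge1$. By adjunction, only the top piece, a quotient of $N_1\otimes\Gm$, can map nontrivially to $S$. The surjection $\E^1\to S$ of Lemma \ref{lem:counit} therefore gives a surjection $N_1\otimes\Gm\to S$, which is bijective by dimension. So $\uB(U)$ is an iterated extension of the remaining pieces. Lemmas \ref{lem:ext} and \ref{lem:semiab} and inequality \eqref{eq:count} give $\uB(U)\preceq R(U)$, and (1) follows.

If $X$ has Voisin's property, then $\uT(X)\preceq\Omega(X)$, because $\uT(X)$ is a direct summand of $\uh(X)$. Lemma \ref{lem:ext} gives $\uT(U)\preceq\Omega(U)$, which proves (2).
\end{proof}

\subsection{What is not proved}\label{ss:limits}
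We do not prove Conjecture \ref{conj} for any new projective surface. We expect the equality in Theorem \ref{thm:1}(3) to hold for every boundary, but we have proved it only in the cases stated.

One would also like to add to Theorem \ref{thm:2} that $\Gamma_*=0$ whenever $\overline\Gamma_*=0$ and $\Gamma^*$ kills log $2$-forms. By Corollary \ref{cor} this is true if $T(X)=0$. In general it would settle a case of Beilinson's conjectures that we do not know how to prove. To see this, let $X$ be a projective surface with $q(X)=0$, and let $\alpha\in H^0(X,\mathcal K_2)$. On a small open subset $U$, the class $\alpha$ is a sum of symbols, so it comes from a finite correspondence $\Gamma$ from $U$ to $\Gm^2$. The form $d\log\alpha$ is regular on $X$, and its class is rational up to the factor $(2\pi i)^2$, so it is zero. Also $\overline\Gamma_*=0$, as the target is rational. The vanishing of $\Gamma_*$ would say that $\alpha$ is constant. It would thus give $H^0(X,\mathcal K_2)\otimes\Q=K_2(\C)$ for every such $X$.

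\end{document}
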